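\documentclass[]{article}
\usepackage{amsmath, amsfonts, amsthm, fullpage, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\title{A short proof that equivariant Pyragas control stabilizes discrete waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equivariant Pyragas control uses a symmetry of a periodic orbit to build a delayed feedback term that vanishes on the orbit. De Wolff proved that this feedback, with a scalar gain, stabilizes a hyperbolic discrete wave whose unstable twisted multipliers lie in $(-e^2,-1)$. We give a short proof of this theorem, with an explicit interval of gains. The idea is that the delayed term is itself a symmetry of the linearized equation. It therefore acts on each finite dimensional Floquet eigenspace, and on its eigenvectors the delay equation is an ordinary differential equation. Beyond the textbook principle of linearized stability, the proof needs only linear algebra and one elementary inequality.
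\end{abstract}

\section{Introduction}

The feedback method of Pyragas \cite{Pyragas92} is designed to stabilize a $p$-periodic solution $x_\ast$ of an ordinary differential equation (ODE)
\begin{equation} \label{eq:ode}
\dot{x}(t) = f(x(t)), \qquad x(t) \in \mathbb{R}^N,
\end{equation}
by adding a multiple of $x(t) - x(t-p)$ to the right hand side. When $f$ commutes with a matrix $h$, the solution may also obey a relation $h x_\ast(t) = x_\ast(t+\theta)$. \textbf{Equivariant Pyragas control} \cite{Nakajima98, Fiedler10} feeds back the defect in that relation instead. For a scalar gain $b \in \mathbb{R}$, the result is the delay differential equation (DDE)
\begin{equation} \label{eq:control}
\dot{x}(t) = f(x(t)) + b \left[ x(t) - h x(t-\theta) \right],
\end{equation}
which $x_\ast$ still solves.

De Wolff \cite[Theorem 2.1]{deWolff23} found conditions on the ODE \eqref{eq:ode} under which $x_\ast$ is a stable solution of \eqref{eq:control} for an interval of gains. They extend the conditions of Miyazaki, Naito and Shin \cite{Miyazaki11} for systems without symmetry. The proof in \cite{deWolff23}, the only one we know of for the equivariant theorem, has three stages. It first compares the spectrum of the monodromy operator of \eqref{eq:control} with that of a twisted monodromy operator. It then expresses the eigenvalues of the latter, with multiplicities, as zeroes of an entire function, using the theory of characteristic matrix functions \cite{KaashoekVL22, deWolff22}. Finally, it locates these zeroes by means of the stability chart of Hayes \cite{Hayes50}.

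\medskip

In this article we prove the theorem without any of these three tools. We work with solutions of the linearized DDE that are defined for all time. The operator $(Sy)(t) = h y(t-\theta)$ in the control term maps such solutions to solutions, and it preserves each Floquet eigenspace. Since these spaces are finite dimensional, it suffices to find the eigenvectors of $S$ in them and to exclude a Jordan block. Each task amounts to solving one linear ODE and evaluating the solution at $t = \theta$. For gains with $-1 < b\theta < 0$, the resulting scalar equation is settled by the inequality $\sin \omega < \omega$.

Several ingredients have been used before. Just et al.\ \cite{Just97} remove the delay by a Floquet ansatz in the case without symmetry, and find the scalar equation and the threshold gain that appear below. Hooton, Kravetc and Rachinskii \cite{Hooton17} construct a growing eigenfunction of $S$ to prove \emph{instability} under equivariant control. To prove stability we need the converse, that no unstable or neutral mode is missed in this way. De Wolff and Schneider \cite{deWolff21} obtain limitations of Pyragas control by comparing eigenvectors with and without feedback, rather than characteristic matrices. Lastly, the action of $S^{-1}$ on solutions corresponds to the twisted monodromy operator of \cite{deWolff23}. Our contribution is the short route from these ideas to the full stabilization theorem.

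\medskip

Section \ref{sec:setting} contains the statement of the theorem, and Section \ref{sec:floquet} recalls the standard Floquet theory that we need. The proof is in Section \ref{sec:proof}. In Section \ref{sec:discussion} we show that the same argument also yields all the gains found in \cite{deWolff23}.

\section{Setting and statement of the theorem} \label{sec:setting}

We work under the following assumptions.

\begin{hyp} \label{hyp} \hfill
\begin{enumerate}
\item The vector field $f: \mathbb{R}^N \to \mathbb{R}^N$ is of class $C^2$, and $x_\ast$ is a periodic solution of \eqref{eq:ode} of minimal period $p > 0$.
\item The orthogonal matrix $h \in O(N)$ and the number $\theta \in (0,p]$ satisfy
\begin{equation} \label{eq:symmetry}
f(hx) = h f(x), \qquad h x_\ast(t) = x_\ast(t+\theta) \qquad \mbox{for all } x \in \mathbb{R}^N, \ t \in \mathbb{R}.
\end{equation}
\end{enumerate}
\end{hyp}

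In \cite{deWolff23}, the matrix $h$ is taken from a compact group $\Gamma \subseteq O(N)$ of symmetries of $f$, and $x_\ast$ is a \textbf{discrete wave}: only finitely many shifts $\theta$ arise from elements of $\Gamma$ as in \eqref{eq:symmetry}. This is a special case of Hypothesis \ref{hyp}.\footnote{Nothing is lost by excluding $\theta = 0$. In that case all $N \geq 2$ eigenvalues of $Y_h = h^{-1}$ lie on the unit circle, so the first assumption of Theorem \ref{thm:main} fails.}

Put $A(t) = f'(x_\ast(t))$, and let $Y(t)$ be the matrix solution of $\dot{Y} = A(t) Y$ that equals the identity at $t = 0$. The \textbf{twisted monodromy matrix} is
\[ Y_h = h^{-1} Y(\theta). \]
We write $v = \dot{x}_\ast$. Differentiating \eqref{eq:ode} and the second identity in \eqref{eq:symmetry} gives
\begin{equation} \label{eq:v}
v(t) = Y(t) v(0), \qquad h v(t) = v(t+\theta).
\end{equation}
Hence $v(0) \neq 0$ is an eigenvector of $Y_h$ with eigenvalue $1$.

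By \textbf{stable} we mean orbitally asymptotically stable with asymptotic phase, in the state space $C([-\theta,0],\mathbb{R}^N)$. The next statement is \cite[Theorem 2.1]{deWolff23}, with the interval of gains made explicit.

\begin{theorem} \label{thm:main}
Assume Hypothesis \ref{hyp}, and suppose that
\begin{enumerate}
\item the only eigenvalue of $Y_h$ of modulus one is $1$, and it is algebraically simple;
\item every eigenvalue of $Y_h$ of modulus greater than one lies in the real interval $(-e^2,-1)$.
\end{enumerate}
Let $\rho \in [1,e^2)$ be the spectral radius of $Y_h$. Then $x_\ast$ is a stable solution of \eqref{eq:control} for every $b$ in the non-empty open interval
\[ I = \left( -\frac{1}{\theta}, \, -\frac{\log \rho}{2\theta} \right) \subseteq (-\infty,0). \]
\end{theorem}

\section{Standard Floquet theory} \label{sec:floquet}

Nothing in this section is specific to symmetric systems or to feedback control. The linearization of \eqref{eq:control} along $x_\ast$ is the $p$-periodic DDE
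\begin{equation} \label{eq:linear}
\dot{y}(t) = A(t) y(t) + b \left[ y(t) - h y(t-\theta) \right].
\end{equation}
We allow complex solutions, and denote their segments by $y_t(s) = y(t+s)$, $s \in [-\theta,0]$. The \textbf{monodromy operator} $U$ on $C([-\theta,0],\mathbb{C}^N)$ is defined by $U y_0 = y_p$. We use the following classical theorem, on which the proof in \cite{deWolff23} rests as well.

\begin{theorem}[Principle of linearized stability; {\cite[Chapters 8 and 10]{HaleVL93}, \cite[Chapters XIII and XIV]{Diekmann95}}] \label{thm:linearized}
The operator $U$ is compact, so its generalized eigenspaces $G_\lambda = \bigcup_{m \geq 1} \ker (U-\lambda)^m$ are finite dimensional for $\lambda \neq 0$. If $\dim G_1 = 1$, and $G_\lambda = \{0\}$ for all other $\lambda$ with $|\lambda| \geq 1$, then $x_\ast$ is a stable solution of \eqref{eq:control}.
\end{theorem}

For functions $y: \mathbb{R} \to \mathbb{C}^N$, let $(Ty)(t) = y(t+p)$. For $\lambda \neq 0$, we define the \textbf{Floquet eigenspace}
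\[ E_\lambda = \left\{ y \mid y \mbox{ solves \eqref{eq:linear} on all of } \mathbb{R}, \mbox{ and } (T-\lambda)^m y = 0 \mbox{ for some } m \geq 1 \right\}. \]
It is well known that $E_\lambda$ can be identified with $G_\lambda$ (cf.\ \cite[Section 8.1]{HaleVL93}); we include the verification for completeness.

\begin{lemma} \label{lem:identification}
For $\lambda \neq 0$, the map $y \mapsto y_0$ is an isomorphism from $E_\lambda$ onto $G_\lambda$.
\end{lemma}

\begin{proof}
Since $(Ty)_0 = U y_0$, the map takes $E_\lambda$ into $G_\lambda$. If $y_0 = 0$, then $y$ vanishes on $[0,\infty)$. It then vanishes everywhere, because $(T-\lambda)^m y = 0$ expresses $y(t)$ linearly in $y(t+p), \ldots, y(t+mp)$. For surjectivity, let $(U-\lambda)^m \varphi = 0$. As $U$ is invertible on $G_\lambda$, there is a solution $y$ on $\mathbb{R}$ with $y_{jp} = U^j \varphi$ for all $j \in \mathbb{Z}$. The solution $(T-\lambda)^m y$ has segment zero at every time $jp$, so it vanishes and $y \in E_\lambda$.
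\end{proof}

\section{Eigenvalue analysis and proof of the theorem} \label{sec:proof}

We need one estimate. Its second part is a form of the classical fact that $z e^z$ is starlike on the unit disc.

\begin{lemma} \label{lem:scalar}
Let $0 < k \leq 1$ and $g(z) = z e^{k(z-1)}$. For $|z| \leq 1$ the following statements hold:
\begin{enumerate}
\item If $z \neq 1$, then $|g(z)| < 1$.
\item If $g(z)$ is real and negative, then $|g(z)| \leq e^{-2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $\operatorname{Re} z < 1$. For the second, we may replace $z$ by $\bar{z}$, and so assume that $z = -r e^{i\omega}$ with $0 < r \leq 1$ and $0 \leq \omega \leq \pi$. Then
\begin{equation} \label{eq:polar}
-g(z) = r e^{-k(1 + r\cos\omega)} \, e^{i(\omega - kr\sin\omega)}.
\end{equation}
So $\omega - kr\sin\omega$ is a multiple of $2\pi$. It is at most $\pi$, hence at most $0$, and therefore
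\begin{equation} \label{eq:sine}
\omega \leq k \sin\omega.
\end{equation}
As $k \leq 1$, this forces $\omega = 0$. Now $r \leq e^{r-1} \leq e^{k(r-1)}$ gives $|g(z)| = r e^{-k(1+r)} \leq e^{-2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $b \in I$ and put $k = -b\theta$, so that $0 < k < 1$ and $\rho < e^{2k}$. With $(Sy)(t) = h y(t-\theta)$, equation \eqref{eq:linear} reads
\begin{equation} \label{eq:S}
\dot{y} = A y + b (y - Sy).
\end{equation}
By \eqref{eq:symmetry} we have $f'(hx) h = h f'(x)$, and so $A(t) h = h A(t-\theta)$. Thus $S$ commutes with multiplication by $A$. It also commutes with $d/dt$ and with $T$, and hence maps each $E_\lambda$ into itself. Moreover, $Sv = v = Tv$ and $v \in E_1$, by \eqref{eq:v}.

Suppose that $|\lambda| \geq 1$ and $E_\lambda \neq \{0\}$. By Theorem \ref{thm:linearized} and Lemma \ref{lem:identification}, the space $E_\lambda$ is finite dimensional, and it suffices to show that $E_\lambda = \mathbb{C} v$ and $\lambda = 1$. Let $y \in E_\lambda$ be any eigenvector of $S$, say $Sy = zy$. We proceed in three steps.

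\medskip
\noindent \textbf{\textsc{Step 1:}} \emph{We have $|z| \leq 1$.} The last non-zero term $u$ of the sequence $y, (T-\lambda) y, (T-\lambda)^2 y, \ldots$ satisfies $Su = zu$ and $Tu = \lambda u$. Since $|\lambda| \geq 1$, the function $u$ is bounded in backward time. Choose $t$ with $u(t) \neq 0$. As $h$ is orthogonal,
\[ |z|^j \, |u(t)| = |(S^j u)(t)| = |u(t - j\theta)|. \]
The right hand side is bounded for $j \geq 0$, so $|z| \leq 1$.

\medskip
\noindent \textbf{\textsc{Step 2:}} \emph{We have $z = 1$ and $y \in \mathbb{C} v$.} By \eqref{eq:S}, the function $y$ solves the ODE $\dot{y} = Ay + b(1-z) y$. So $y(t) = e^{b(1-z)t} \, Y(t) y(0)$, with $y(0) \neq 0$. At $t = \theta$, the relation $Sy = zy$ says that $h y(0) = z y(\theta)$, that is,
\[ y(0) = g(z) \, Y_h \, y(0). \]
Hence $\mu = 1/g(z)$ is an eigenvalue of $Y_h$. Suppose that $z \neq 1$. Then $|\mu| > 1$ by the first part of Lemma \ref{lem:scalar}, so $\mu$ is real and negative by assumption. The second part of the lemma now gives $|\mu| \geq e^{2k} > \rho$, which is impossible. So $z = 1$ and $Y_h y(0) = y(0)$. Therefore $y(0)$ is a multiple of $v(0)$, and $y(t) = Y(t) y(0)$ is the same multiple of $v(t)$.

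\medskip
\noindent \textbf{\textsc{Step 3:}} \emph{There is no Jordan block.} By Step 2, the operator $S - 1$ is nilpotent on $E_\lambda$, with kernel $\mathbb{C} v$. If $E_\lambda \neq \mathbb{C} v$, there is thus a $w \in E_\lambda$ with $Sw - w = v$. By \eqref{eq:S}, it solves the ODE $\dot{w} = Aw - bv$, so that $w(t) = Y(t) w(0) - b t \, v(t)$. At $t = \theta$, the relation $Sw - w = v$ says that $h w(0) - w(\theta) = v(\theta)$. Since $v(\theta) = h v(0)$, this means that
\[ w(0) - Y_h w(0) = (1+k) \, v(0). \]
As $1 + k \neq 0$, this contradicts the algebraic simplicity of the eigenvalue $1$ of $Y_h$. We conclude that $E_\lambda = \mathbb{C} v$, and $Tv = v$ then gives $\lambda = 1$.
\end{proof}

\section{Discussion} \label{sec:discussion}

The proof uses only the single symmetry $h$, and never uses that $\theta/p$ is rational. So it applies to rotating waves as well as to discrete waves. The number $1+k$ in Step 3 is the scalar gain case of the quantity whose sign governs the equivariant odd number limitation in \cite[Theorem 2.1]{Hooton17}.

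\medskip

The theorem in \cite{deWolff23} asserts only that some open interval of negative gains exists, but its proof produces a larger interval than $I$. For $\rho = 1$ it produces all negative gains, and for $\rho > 1$ those for which $g$ omits the value $-1/\rho$ on the closed unit disc. Our argument covers these gains too, because the restriction $k \leq 1$ entered only after \eqref{eq:sine}.

Indeed, for any $k > 0$, let $\omega_k$ be the largest zero of $\omega - k\sin\omega$ in $[0,\pi)$, and put $c = k\cos\omega_k$. The function $\omega - k \sin \omega$ is positive on $(\omega_k,\pi]$. So its derivative $1-c$ at $\omega_k$ is non-negative, and \eqref{eq:sine} implies $\omega \leq \omega_k$. By \eqref{eq:polar}, every negative value of $g$ on the closed disc then satisfies
\[ |g(z)| \leq e^{r-1} e^{-k-cr} = e^{-k-c} \, e^{-(1-c)(1-r)} \leq e^{-k-c}. \]
With this bound in place of $e^{-2k}$, Steps 1--3 show that $x_\ast$ is stable whenever
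\begin{equation} \label{eq:all gains}
\log\rho < k(1 + \cos\omega_k).
\end{equation}

For $\rho = 1$, condition \eqref{eq:all gains} holds for every $k > 0$. For $\rho > 1$, it holds exactly when $g$ omits $-1/\rho$ on the closed disc, because $g$ takes every value in $[-e^{-k-c},0]$ there. To see this, follow the negative real axis from $0$ to $-\min(1,1/k)$ and, if $k > 1$, continue along $z = -\omega e^{i\omega}/(k\sin\omega)$ for $0 < \omega \leq \omega_k$. This path stays in the disc. By \eqref{eq:polar}, the function $g$ is real along it and runs from $0$ to $-e^{-k-c}$. So \eqref{eq:all gains} describes precisely the gains obtained in \cite{deWolff23}.

\end{document}
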